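\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Singular solutions to Yamabe-type systems]{A short construction of singular solutions to Yamabe-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Caju, do \'O and Silva Santos on solutions of a critical elliptic system with one isolated singularity of Fowler type. Along the given constant solution the system reduces to the Yamabe equation, which we solve by a single contraction on the whole punctured manifold. The linear estimate, uniform in the necksize, comes from an explicit barrier and Gronwall's inequality. All dimensions are treated together, and no decay of the potential is assumed.
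\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a closed Riemannian manifold of dimension $n\geq3$ and scalar curvature $n(n-1)$, and fix $p\in M$. This paper concerns maps $\mathcal U=(u_1,\dots,u_d):M\setminus\{p\}\to\R^d$ which are unbounded near $p$ and solve
\begin{equation}\label{S}\tag{$\mathcal S$}
\Delta_{g_0}u_i-\sum_{j=1}^dA_{ij}(x)u_j+\frac{n(n-2)}4|\mathcal U|^{\frac4{n-2}}u_i=0,\qquad i=1,\dots,d,
\end{equation}
where $A$ is a smooth field of symmetric matrices. The stability theory of such systems was developed by O.~Druet and E.~Hebey \cite{DH}. For $d=1$ and $A=n(n-2)/4$ one recovers the Yamabe equation.

In the flat scalar case, L.~Caffarelli, B.~Gidas and J.~Spruck \cite{CGS} showed that isolated singularities are modelled on the radial \emph{Fowler solutions}. N.~Korevaar, R.~Mazzeo, F.~Pacard and R.~Schoen \cite{KMPS} refined this by means of the family $u_{\eps,R,a}$ recalled in \eqref{family}. For systems the models are the \emph{Fowler-type solutions} $u_{\eps,R,a}\Lambda$, where $\Lambda$ lies in $\Sp^{d-1}_+=\{\Lambda\in\Sp^{d-1}:\Lambda_i\geq0\}$; see \cite{COS1}.

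Scalar solutions with prescribed isolated singularities were built on the sphere by R.~Schoen \cite{Schoen} and by Mazzeo and Pacard \cite{MP}. A.~Byde \cite{Byde} attached one Fowler end to a nondegenerate manifold at a point near which it is conformally flat, and A.~Silva Santos \cite{Santos} weakened flatness to a vanishing condition on the Weyl tensor $W$. R.~Caju, J.~M.~do \'O and Silva Santos \cite{COS2} extended that result to \eqref{S}, with the following notion of nondegeneracy.

\begin{definition}\label{def}
The metric $g_0$ is nondegenerate at $\Lambda\in\Sp^{d-1}_+$ if
\[
\mathcal U\longmapsto\Delta_{g_0}\mathcal U-A\,\mathcal U+n\langle\Lambda,\mathcal U\rangle\Lambda+\frac{n(n-2)}4\,\mathcal U
\]
maps $C^{2,\alpha}(M)^d$ onto $C^{0,\alpha}(M)^d$ for some $\alpha\in(0,1)$.
\end{definition}

Our aim is a simple proof of their main theorem, in the following form.

\begin{theorem}\label{main}
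Assume that
\begin{enumerate}
\item the constant $\Lambda\in\Sp^{d-1}_+$ solves \eqref{S}, and $g_0$ is nondegenerate at $\Lambda$;
\item if $n\geq6$, then $\nabla^jW(p)=0$ for $0\leq j\leq\left[\frac{n-6}2\right]$.
\end{enumerate}
Then there are $\eps_0,\eta>0$ and smooth solutions $\mathcal V_\eps$ of \eqref{S} on $M\setminus\{p\}$, $0<\eps<\eps_0$, with the following properties. Each $\mathcal V_\eps$ is a positive function times $\Lambda$. For some $R>0$ and $a\in\R^n$ depending on $\eps$, in normal coordinates at $p$,
\begin{equation}\label{asymp}
\mathcal V_\eps(x)=\big(1+O(|x|^{1+\eta})\big)\,u_{\eps,R,a}(x)\,\Lambda\qquad\text{as }x\to0.
\end{equation}
Finally, $\mathcal V_\eps\to\Lambda$ in $C^\infty_{\rm loc}(M\setminus\{p\})$ as $\eps\to0$.
\end{theorem}

The statement in \cite{COS2} also requires $A-\frac{n(n-2)}4\mathrm I_d=O(|x|^{(n-3)/2})$, which we do not need. The case $d=1$ is the main theorem of \cite{Santos}. We use no result of either paper.

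Those proofs solve one nonlinear problem in a ball that shrinks with $\eps$ and another in its complement, and then match Cauchy data by three further fixed point arguments. They rest on fine expansions of the Fowler solutions and on linear estimates of Mazzeo--Pacard type, proved in \cite{COS2} by blow-up. In high dimensions they need an additional correction term. The recent construction of W.~Li and H.~Zhang \cite{LZ} on the sphere also matches Cauchy data and uses the local inverse of \cite{Santos}. So far as the present problem is concerned, the work of H.~Chen and L.~Ma \cite{CM} lies in a different regime: it treats general conformal classes with at least two singular points, starting from a small sum of Green functions.

Our proof has three steps. First, the ansatz $\mathcal U=u\Lambda$ turns \eqref{S} into the Yamabe equation. Second, we invert the linearization at a Fowler solution, uniformly in $\eps$, by means of the barrier \eqref{barrier} and Gronwall's inequality. Third, we observe that at $\eps=0$ the functions $u_{\eps,R,a}$ are smooth, and that $(R,a)$ parametrizes their value and gradient at the origin. The background metric is thus an exact and nondegenerate solution of our problem at $\eps=0$, and one contraction continues it to $\eps>0$. The cutoff is fixed, and no rate of convergence in $\eps$ is ever needed.

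Several ingredients are borrowed. The splitting into high and low frequencies, solved respectively by coercivity and by integration from infinity, is from \cite{MP}. Adjoining geometric parameters to a weighted space goes back to \cite{MPU}. Lemma~\ref{flat} is known (see \cite{HV,KMS}), and its use for this problem is due to \cite{Santos}. A positivity argument for the high frequencies, with the weights $v^{\pm1}e^{-\delta t}$ where $v$ is the Fowler profile, appears in \cite{CM}. Our barrier is modelled on Agmon's weights \cite{Agmon}; its advantage is that it is uniformly comparable to a pure exponential. The bound on the integral over one period in Lemma~\ref{sparse} is also found in \cite{CM,LZ}. Apart from ODE theory, standard elliptic estimates \cite{GT} and classical Riemannian geometry, the only result we quote is the existence of conformal normal coordinates \cite{LP}.

Section~\ref{prelim} contains the reduction to one equation and the basic estimates. Section~\ref{linear} is devoted to the linearized operator, and Section~\ref{nonlinear} to the proof of Theorem~\ref{main}.

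\section{Preliminaries}\label{prelim}

Throughout, $\eps\geq0$ is small, constants $C$ are independent of $\eps$, and
\[
\gamma=\frac{n-2}2,\qquad f(u)=\frac{n(n-2)}4u^{\frac{n+2}{n-2}}=\gamma(\gamma+1)u^{1+2/\gamma},\qquad \tau=\max\Big\{2,\Big[\frac n2\Big]\Big\}.
\]

\subsection{Fowler-type solutions}

For $\eps>0$ let $v_\eps$ be the positive periodic solution of $v''=\gamma^2v-f(v)$ with minimum $\eps$ and with a maximum at $t=0$. It has the first integral
\[
(v')^2=\gamma^2\big(v^2-v^{2+2/\gamma}-\eps^2+\eps^{2+2/\gamma}\big).
\]
It is even, and it decreases on $[0,T/2]$, where $T=T_\eps$ is its period. As $\eps\to0$ we have $v_\eps(0)\to1$. Hence $v_\eps\to v_0:=(\cosh t)^{-\gamma}$ in $C^\infty_{\rm loc}(\R)$, and $T\to\infty$. Put $q=v_\eps^{2/\gamma}$ and $y=v_\eps'/(\gamma v_\eps)$. The first integral and the equation give
\begin{equation}\label{qy}
y^2+q\leq1,\qquad q'=2yq,\qquad y'=\gamma(1-y^2)-(\gamma+1)q.
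\end{equation}
In particular $q$, $y$ and all their derivatives are bounded uniformly in $\eps$.

\begin{lemma}\label{sparse}
For $\eps>0$ let $\bar q$ be the mean of $q$ over a period. Then $\bar q\to0$ as $\eps\to0$, and $\big|\int_s^t(q-\bar q)\big|\leq C$ for all $s,t$.
\end{lemma}

\begin{proof}
It suffices to show that $\int_0^{T/2}q\leq C$. Fix $t_1>0$ with $(\cosh t_1)^{-2}<1/(2n)$. For small $\eps$ we have $q\leq1/(2n)$ on $[t_1,T/2]$. On that interval \eqref{qy} gives
\[
q''=q\big(4y^2+2\gamma(1-y^2)-nq\big)\geq q(1-nq)\geq q/2.
\]
Therefore $\int_0^{T/2}q\leq t_1-2q'(t_1)\leq t_1+4$.
\end{proof}

For $z=(R,a)\in\R_+\times\R^n$ set $\omega=(1-2a\cdot x+|a|^2|x|^2)^{1/2}$ and
\begin{equation}\label{family}
u_{\eps,z}(x)=u_{\eps,R,a}(x)=(|x|\omega)^{-\gamma}\,v_\eps\big(\log(R\omega/|x|)\big).
\end{equation}
This is the Kelvin transform of a translated radial solution, so $\Delta u_{\eps,z}+f(u_{\eps,z})=0$ where $|x|\omega\neq0$. (In \cite{COS2} the minimum of $v_\eps$ is placed at $t=0$, which only relabels $R$.) We write $u_{\eps,R}=u_{\eps,R,0}$, $z_0=(2,0)$ and $u_\eps=u_{\eps,z_0}$.

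At $\eps=0$ the singularity disappears:
\[
u_{0,z}=\Big(\frac{2R}{R^2\omega^2+|x|^2}\Big)^\gamma=\Big(\frac2R\Big)^\gamma\big(1+2\gamma\,a\cdot x+O(|x|^2)\big).
\]
So $u_0=1+O(|x|^2)$. Moreover, if $Z_\zeta=\zeta\cdot\partial_zu_{0,z}|_{z=z_0}$, then
\begin{equation}\label{jet}
\zeta\longmapsto\big(Z_\zeta(0),\nabla Z_\zeta(0)\big)\quad\text{is an isomorphism of }\R^{n+1}.
\end{equation}

Now let $0<|x|\leq1$ and $|z-z_0|\leq1/2$. By \eqref{qy} and \eqref{family}:
\begin{equation}\label{logder}
\parbox{0.84\textwidth}{Every derivative of $\log u_{\eps,z}$ of positive order, with respect to $z$ and the fields $|x|\partial_{x_i}$, is bounded uniformly in $\eps$. Those which involve $\partial_a$ are bounded by $C|x|$.}
\end{equation}
For the last assertion, note that $\partial_a\log u_{\eps,z}=\gamma(y-1)(a|x|^2-x)/\omega^2$. In particular $u_{\eps,z}$ is uniformly comparable to $u_\eps$. Since $|y|\leq1$, the radial function $u_\eps$ is nonincreasing in $|x|$, and its value on $|x|=1$ tends to $(4/5)^\gamma$. Hence, for a constant $c_0>0$,
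\begin{equation}\label{size}
c_0\max\{1,\eps|x|^{-\gamma}\}\leq u_{\eps,z}\leq C|x|^{-\gamma}.
\end{equation}

\subsection{The operator}

Let $L_g=\Delta_g-c_nR_g$, with $c_n=\frac{n-2}{4(n-1)}$, be the conformal Laplacian of a metric $g$.

\begin{lemma}\label{reduce}
If $u>0$ and $L_{g_0}u+f(u)=0$, then $u\Lambda$ solves \eqref{S}. Moreover $\Delta_{g_0}+n$ has trivial kernel.
\end{lemma}

\begin{proof}
Since $\Lambda$ solves \eqref{S}, we have $A\Lambda=\frac{n(n-2)}4\Lambda=c_nR_{g_0}\Lambda$ on all of $M$. This gives the first claim. As $A$ is symmetric, the inner product of $\Lambda$ with the expression in Definition~\ref{def} equals $(\Delta_{g_0}+n)\langle\Lambda,\mathcal U\rangle$. So $\Delta_{g_0}+n$ is onto, and being self-adjoint it is injective.
\end{proof}

By \cite[Theorem 5.1]{LP} and its proof, there is a smooth $\beta>0$ on $M$ such that, in normal coordinates at $p$ for the metric $g=\beta^{-4/(n-2)}g_0$,
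\[
\beta=1+O(|x|^2),\qquad\det(g_{ij})=1+O(|x|^{\tau+1}).
\]
We use these coordinates from now on. By conformal covariance, $u$ solves $L_{g_0}u+f(u)=0$ exactly when $U=\beta u$ solves
\begin{equation}\label{Y}
L_gU+f(U)=0.
\end{equation}
Thus $\beta$ solves \eqref{Y}. The linearization $\cL_0=L_g+f'(\beta)$ satisfies $\cL_0(\beta u)=\beta^{\frac{n+2}{n-2}}(\Delta_{g_0}+n)u$. So it has trivial kernel, and it is an isomorphism $W^{2,s}(M)\to L^s(M)$ for $1<s<\infty$.

Let $\Pi$ denote the $L^2$ projection, on each sphere $|x|=\mathrm{const}$, onto the spherical harmonics of degrees $0$ and $1$. It commutes with $\Delta$ and with multiplication by radial functions.

\begin{lemma}\label{flat}
We have $g_{ij}=\delta_{ij}+O(|x|^\tau)$ and $R_g=K+O(|x|^{\tau-1})$, where $K$ is a homogeneous polynomial of degree $\tau-2$ with $\Pi K=0$.
\end{lemma}

\begin{proof}
Suppose that $l\leq\tau-2$ and $\nabla^j\Rm(p)=0$ for all $j<l$. The Taylor expansion in normal coordinates then reads $g_{ij}=\delta_{ij}+\Theta_{ij}+O(|x|^{l+3})$, where $\Theta_{ij}$ is a nonzero constant times $(\nabla^l_{x,\dots,x}\Rm)_p(e_i,x,e_j,x)$. The condition on the determinant gives $\tr\Theta=0$. In other words, the symmetrization of $\nabla^l\Ric(p)$ vanishes.

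If $l\leq\tau-3$, then $n\geq6$ and $W$ vanishes at $p$ up to order $l$, a conformally invariant condition. Let $P$ be the Schouten tensor, so that $\Ric=(n-2)P+(\tr P)g$, and put $S=\nabla^lP(p)$. The $l$ derivatives in $S$ commute, by the assumption on $\Rm$. The Cotton tensor $\nabla_iP_{jk}-\nabla_jP_{ik}$ is a multiple of $\operatorname{div}W$. Hence $S$ is totally symmetric, and
\[
(n-2)S+\operatorname{Sym}(\tr S\otimes g)=0.
\]
Pairing with $S$ gives $(n-2)|S|^2+|\tr S|^2=0$. So $S=0$ and $\nabla^l\Rm(p)=0$.

By induction, the expansion holds with $l=\tau-2$. Then $R_g=K+O(|x|^{\tau-1})$ with $K=\partial_i\partial_j\Theta_{ij}$. For every affine function $\ell$,
\[
\ell K=\partial_i\big(\ell\,\partial_j\Theta_{ij}-\Theta_{ij}\partial_j\ell\big).
\]
The field in parentheses is tangent to the spheres about the origin, because $x^i\Theta_{ij}=0$ and $x^i\partial_j\Theta_{ij}=-\tr\Theta=0$. Thus $\ell K$ has integral zero on every ball about the origin, and so on every such sphere.
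\end{proof}

For radial $u$ the Gauss lemma gives $\Delta_gu=\Delta u+(\partial_r\log\sqrt{\det g})\,\partial_ru$. Therefore
\begin{equation}\label{radial}
(L_g-\Delta+c_nK)u=O(|x|^\tau)\,\partial_ru+O(|x|^{\tau-1})\,u\qquad(u\text{ radial}).
\end{equation}
These remainders come from Taylor expansions of smooth functions, so they may be differentiated.

\subsection{Function spaces}

Fix $r<1/3$ so small that the coordinates cover $B_{3r}$ and $|\beta-u_0|\leq c_0/4$ on $B_r$. Fix a radial cutoff $0\leq\chi\leq1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, and fix $\alpha\in(0,1)$. The space $C^{j,\alpha}_\nu$ of functions on $M\setminus\{p\}$ is defined by the norm
\[
\|u\|_{j,\nu}=\|u\|_{C^{j,\alpha}(M\setminus B_{r/2})}+\sup_{0<\rho\leq r}\rho^{-\nu}\|u(\rho\,\cdot)\|_{C^{j,\alpha}(\{1/2\leq|x|\leq1\})}.
\]
Weights add under multiplication, and $\chi\Pi$ is bounded on each of these spaces. On $B_r$, Lemma~\ref{flat} shows that $L_g-\Delta$ maps $C^{2,\alpha}_\nu$ to $C^{0,\alpha}_{\nu+\tau-2}$. It is immediate from the definition that
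\begin{equation}\label{conv}
\parbox{0.84\textwidth}{a family which is bounded in $C^{0,\alpha}_{\nu'}$ and converges in $C^{0,\alpha}_{\rm loc}(M\setminus\{p\})$ converges in $C^{0,\alpha}_\nu$ for every $\nu<\nu'$.}
\end{equation}

Choose $\mu<\mu'$, both in $(0,\frac12)$ if $n\geq4$ and both in $(\frac12,1)$ if $n=3$. Then
\begin{equation}\label{mu}
1<\gamma+\mu<\tau,
\end{equation}
and the same holds for $\mu'$. We work in Banach spaces $X$ and $Y$ in which the low frequencies gain one power of $|x|$. Their norms are
\[
\|\phi\|_X=\|\phi\|_{2,\mu}+\|\chi\Pi\phi\|_{2,\mu+1},\qquad
\|h\|_Y=\|h\|_{0,\mu-2}+\|\chi\Pi h\|_{0,\mu-1}.
\]
Note the continuous inclusions $C^{2,\alpha}_{\mu+1}\subset X$ and $C^{0,\alpha}_{\mu-1}\subset Y$.

We shall look for a solution of \eqref{Y} of the form
\[
U=\chi u_{\eps,z}+\phi,\qquad\xi=(z,\phi)\in\R^{n+1}\times X.
\]
The smooth function $\phi_0=\beta-\chi u_0$ is $O(|x|^2)$, so it belongs to $X$. For $\eps=0$, the point $\xi_0=(z_0,\phi_0)$ gives $U=\beta$. Fix a ball $\mathcal B$ about $\xi_0$ so small that, for $\xi\in\mathcal B$ and small $\eps$,
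\begin{equation}\label{pos}
|z-z_0|\leq\tfrac12,\qquad|\phi|\leq\tfrac12c_0\leq\tfrac12u_{\eps,z}\ \text{ on }B_r,\qquad U\geq\tfrac12\beta\ \text{ on }M\setminus B_r.
\end{equation}
In particular $U>0$.

For a function $E$ on $B_r\setminus\{0\}$ depending on $\eps$ and $\xi$, we write $E=\cO(|x|^\nu)$ if $\xi\mapsto E$ is a $C^2$ map from $\mathcal B$ to $C^{0,\alpha}_\nu(B_r\setminus\{0\})$ which is bounded, with its first two derivatives, uniformly in $\eps$. For example, $\phi=\cO(|x|^\mu)$ and $\Pi\phi=\cO(|x|^{\mu+1})$.

\begin{lemma}\label{powers}
Let $\kappa\in\R$ and $\kappa^+=\max\{\kappa,0\}$. For $j\leq2$, and uniformly in $s\in[0,1]$,
\begin{gather*}
\nabla^j(u_{\eps,z}^\kappa)=\cO(|x|^{-\gamma\kappa^+-j}),\qquad
\nabla^j(u_{\eps,z}^\kappa-u_{\eps,R}^\kappa)=\cO(|x|^{1-\gamma\kappa^+-j}),\\
(u_{\eps,z}+s\phi)^\kappa=\cO(|x|^{-\gamma\kappa^+}).
\end{gather*}
In particular $f'(u_{\eps,z}+s\phi)=\cO(|x|^{-2})$ and $f''(u_{\eps,z}+s\phi)=\cO(|x|^{-(2-\gamma)^+})$.
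\end{lemma}

\begin{proof}
By \eqref{logder} and \eqref{size}, every derivative of $u_{\eps,z}^\kappa$ with respect to $z$ and $|x|\partial_{x_i}$ is bounded by $Cu_{\eps,z}^\kappa\leq C|x|^{-\gamma\kappa^+}$, with an extra factor $|x|$ if $\partial_a$ occurs. This proves the first estimate, and the second follows by integrating in $a$. The first estimate with $\kappa=-1$ gives $\phi/u_{\eps,z}=\cO(1)$, and $|\phi/u_{\eps,z}|\leq1/2$ by \eqref{pos}. Composition with a smooth function preserves the class $\cO(1)$. Hence $(1+s\phi/u_{\eps,z})^\kappa=\cO(1)$, which gives the third estimate.
\end{proof}

\section{Linear Analysis}\label{linear}

\subsection{Analysis in the punctured ball}

\begin{proposition}\label{model}
For small $\eps>0$ there is a linear map $G_\eps:Y\to X$, with $\|G_\eps\|\leq C$, such that $(\Delta+f'(u_\eps))G_\eps h=h$ in $B_r\setminus\{0\}$.
\end{proposition}

\begin{proof}
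Let $\|h\|_Y\leq1$, and put $k=\gamma+2$ and $\sigma=\gamma+\mu<k-1$. In the coordinates $x=2e^{-t}\theta$, the function $\psi=|x|^{-\gamma}w$ solves $(\Delta+f'(u_\eps))\psi=\chi h$ when
\begin{equation}\label{cyl}
w_{tt}+\Delta_\theta w-\gamma^2w+Vw=\hat h\quad\text{on }\R\times\Sp^{n-1},\qquad V=k(k-1)q.
\end{equation}
Here $\hat h=|x|^{\gamma+2}\chi h$ vanishes for $t\leq0$, and
\[
|\hat h|\leq Ce^{-\sigma t},\qquad|\Pi\hat h|\leq Ce^{-(\sigma+1)t},
\]
with the same bounds for the $C^{0,\alpha}$ norms on slabs of unit length. We solve \eqref{cyl} separately with right-hand sides $\hat h-\Pi\hat h$ and $\Pi\hat h$.

\smallskip\noindent\emph{High frequencies.}
On the kernel of $\Pi$ we have $\gamma^2-\Delta_\theta\geq\gamma^2+2n=k^2$, while $k^2-V\geq k$. The Lax--Milgram theorem therefore gives a unique solution $w\in H^1(\R\times\Sp^{n-1})$ with $\Pi w=0$ and right-hand side $\hat h-\Pi\hat h$. It is locally $C^{2,\alpha}$. The function $m(t)=\|w(t,\cdot)\|_{L^2(\Sp^{n-1})}$ tends to $0$ as $t\to\pm\infty$. Where $m>0$ we have $mm''\geq\int_{\Sp^{n-1}}ww_{tt}$, so that
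\begin{equation}\label{sub}
m''\geq(k^2-V)m-Ce^{-\sigma t}.
\end{equation}
We compare $m$ with the barrier
\begin{equation}\label{barrier}
b(t)=\exp\Big(-\lambda\int_0^t(1-q)\Big),\qquad\lambda=\frac\sigma{1-\bar q}.
\end{equation}
By Lemma~\ref{sparse}, $C^{-1}e^{-\sigma t}\leq b\leq Ce^{-\sigma t}$, and $\lambda\leq k-1$ for small $\eps$. By \eqref{qy}, $q'\leq q(1+y^2)\leq q(2-q)$. Since also $q\leq q(2-q)$,
\begin{align*}
\frac{b''}b+V&=\lambda^2(1-q)^2+\lambda q'+k(k-1)q\\
&\leq(k^2-1)\big[(1-q)^2+q(2-q)\big]=k^2-1.
\end{align*}
That is, $b''\leq(k^2-V)b-b$. Choose $C_1$, independent of $\eps$, so that $C_1b$ dominates the term $Ce^{-\sigma t}$ in \eqref{sub}. Then
\[
(m-C_1b)''\geq(k^2-V)(m-C_1b)\qquad\text{where }m>0.
\]
Thus $m-C_1b$ has no positive maximum, and it follows that $m\leq C_1b\leq Ce^{-\sigma t}$.

\smallskip\noindent\emph{Low frequencies.}
Expand $\Pi\hat h$ in an orthonormal basis of spherical harmonics of degrees $0$ and $1$. Each of its $n+1$ coefficients $\hat h_j$ leads to an equation
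\[
w_j''=(\gamma_j^2-V)w_j+\hat h_j,\qquad\gamma_j\in\{\gamma,\gamma+1\}.
\]
Write this as a first order system for $(\gamma_jw_j,w_j')$. Its matrix has norm at most $\gamma_j+V/\gamma_j\leq\gamma+1+Cq$. By Gronwall's inequality and Lemma~\ref{sparse}, for small $\eps$ its propagator satisfies
\[
\|\Phi(t,s)\|\leq Ce^{(\gamma+1+C\bar q)(s-t)}\leq Ce^{(\sigma+1-\mu/2)(s-t)}\qquad(t\leq s).
\]
Hence
\[
(\gamma_jw_j,w_j')(t)=-\int_t^\infty\Phi(t,s)\,(0,\hat h_j(s))\,ds
\]
defines a solution, and $|w_j|\leq Ce^{-(\sigma+1)t}$.

\smallskip
The coefficients of \eqref{cyl} are bounded in $C^1$ uniformly in $\eps$. Interior estimates on slabs thus upgrade both bounds to $C^{2,\alpha}$ bounds with the same exponential weights. With $w$ the sum of the two parts, we set $G_\eps h=\chi|x|^{-\gamma}w$.
\end{proof}

\subsection{Analysis in \texorpdfstring{$M\setminus\{p\}$}{the punctured manifold}}

Let $\cL_\eps=L_g+f'(\chi u_\eps+\phi_0)$. For $\eps=0$ this agrees with the operator $\cL_0$ defined above.

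\begin{proposition}\label{global}
For small $\eps>0$ there is a linear map $S_\eps:Y\to\R^{n+1}\times X$, with $\|S_\eps\|\leq C$, such that $(\zeta,\psi)=S_\eps h$ satisfies
\[
\|\cL_0(\chi Z_\zeta)+\cL_\eps\psi-h\|_Y\leq o(1)\|h\|_Y\qquad\text{as }\eps\to0.
\]
\end{proposition}

\begin{proof}
Let $\|h\|_Y\leq1$. Put $\psi_1=G_\eps h$ and $h_1=h-\cL_\eps\psi_1$. In $B_r\setminus\{0\}$,
\[
h_1=(\Delta-L_g)\psi_1-\psi_1\,\phi_0\int_0^1f''(u_\eps+s\phi_0)\,ds.
\]
Since $\phi_0=O(|x|^2)$, Lemma~\ref{powers} gives $\|h_1\|_{0,\mu}\leq C$. In particular $h_1$ is bounded on $M$.

Let $\varphi=\cL_0^{-1}h_1$. By the Sobolev embedding, $\|\varphi\|_{C^{1,\mu'}(M)}\leq C$. By \eqref{jet} there is a unique $\zeta$ for which $\psi_2=\varphi-\chi Z_\zeta$ vanishes at $p$ together with its gradient. Then $|\zeta|\leq C$ and $|\psi_2|\leq C|x|^{1+\mu'}$ near $p$. Moreover $\cL_0\psi_2=h_1-\cL_0(\chi Z_\zeta)$ is bounded in $C^{0,\alpha}_0$. Rescaled Schauder estimates now give $\|\psi_2\|_{2,1+\mu'}\leq C$.

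Set $\psi=\psi_1+\psi_2$. Then $\|\psi\|_X\leq C$ and
\[
\cL_0(\chi Z_\zeta)+\cL_\eps\psi-h=\big[f'(\chi u_\eps+\phi_0)-f'(\beta)\big]\psi_2.
\]
The function in brackets is bounded in $C^{0,\alpha}_{-2}$ and tends to zero locally on $M\setminus\{p\}$. By \eqref{conv} it tends to zero in $C^{0,\alpha}_{\mu-\mu'-2}$. So the right-hand side is $o(1)$ in $C^{0,\alpha}_{\mu-1}\subset Y$, uniformly in $h$.
\end{proof}

\section{Nonlinear Analysis}\label{nonlinear}

\subsection{Uniform estimates}

For $\xi=(z,\phi)\in\mathcal B$ define
\[
F_\eps(\xi)=L_gU+f(U),\qquad U=\chi u_{\eps,z}+\phi.
\]

\begin{lemma}\label{F}
The map $F_\eps:\mathcal B\to Y$ is $C^2$, and it is bounded with its first two derivatives uniformly in $\eps$. As $\eps\to0$,
\begin{equation}\label{limits}
F_\eps(\xi_0)\to0\quad\text{and}\quad\partial_zF_\eps(\xi_0)\zeta\to\cL_0(\chi Z_\zeta)\quad\text{in }Y,\qquad\zeta\in\R^{n+1}.
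\end{equation}
\end{lemma}

\begin{proof}
Outside $B_{r/2}$ the function $U$ is bounded below, and it is bounded in $C^{2,\alpha}$ together with its derivatives in $\xi$. So the bounds are clear there.

In $B_r\setminus\{0\}$ we use $\Delta u_{\eps,z}+f(u_{\eps,z})=0$ and Taylor's formula to write $F_\eps=E_0+\dots+E_5$, where
\[
E_0=\Delta\phi+f'(u_{\eps,R})\phi-c_nKu_{\eps,R}.
\]
The other terms are estimated by \eqref{radial} and Lemmas~\ref{flat} and~\ref{powers}:
\begin{align*}
E_1&=(L_g-\Delta+c_nK)u_{\eps,R}&&=\cO(|x|^{\tau-\gamma-1}),\\
E_2&=(L_g-\Delta)(u_{\eps,z}-u_{\eps,R})&&=\cO(|x|^{\tau-\gamma-1}),\\
E_3&=(L_g-\Delta)\phi&&=\cO(|x|^\mu),\\
E_4&=\big(f'(u_{\eps,z})-f'(u_{\eps,R})\big)\phi&&=\cO(|x|^{\mu-1}),\\
E_5&=\phi^2\textstyle\int_0^1(1-s)f''(u_{\eps,z}+s\phi)\,ds&&=\cO(|x|^{2\mu-(2-\gamma)^+}).
\end{align*}
By \eqref{mu}, all five exponents are at least $\mu-1$. Likewise $E_0=\cO(|x|^{\mu-2})$. Since $u_{\eps,R}$ is radial and $\Pi K=0$,
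\[
\Pi E_0=\big(\Delta+f'(u_{\eps,R})\big)\Pi\phi=\cO(|x|^{\mu-1}).
\]
This proves the uniform bounds.

We have $F_0(\xi_0)=0$ and $\partial_zF_0(\xi_0)\zeta=\cL_0(\chi Z_\zeta)$. As $v_\eps\to v_0$ locally smoothly, the limits \eqref{limits} hold in $C^{0,\alpha}_{\rm loc}(M\setminus\{p\})$. The functions in \eqref{limits} do not depend on $\mu$, and the bounds just proved also hold with $\mu'$ in place of $\mu$. Applying \eqref{conv} to these functions and to their images under $\chi\Pi$, we obtain convergence in $Y$.
\end{proof}

\subsection{Fixed point argument}

\begin{proof}[Proof of Theorem \ref{main}]
For $h$ near $0$ in $Y$ put
\[
\mathcal N_\eps(h)=h-F_\eps(\xi_0+S_\eps h).
\]
Since $\partial_\phi F_\eps(\xi_0)=\cL_\eps$, Proposition~\ref{global} and \eqref{limits} give $\|\mathrm I-DF_\eps(\xi_0)S_\eps\|=o(1)$. The bounds on $D^2F_\eps$ and $S_\eps$ then yield
\[
\|D\mathcal N_\eps(h)\|\leq o(1)+C\|h\|_Y,\qquad\|\mathcal N_\eps(0)\|_Y=\|F_\eps(\xi_0)\|_Y=o(1).
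\]
Hence there is a fixed $\rho>0$ such that, for all small $\eps>0$, $\mathcal N_\eps$ maps the ball $\|h\|_Y\leq\rho$ into itself with Lipschitz constant $1/2$. Its fixed point satisfies $\|h_\eps\|_Y\leq2\|F_\eps(\xi_0)\|_Y\to0$. Thus $(z_\eps,\phi_\eps)=\xi_0+S_\eps h_\eps$ is a zero of $F_\eps$, and it tends to $\xi_0$.

The function $U_\eps=\chi u_{\eps,z_\eps}+\phi_\eps$ is positive by \eqref{pos}, solves \eqref{Y} on $M\setminus\{p\}$, and tends to $\beta$ in $C^{2,\alpha}_{\rm loc}(M\setminus\{p\})$. By elliptic regularity it is smooth, and the convergence is locally smooth. By Lemma~\ref{reduce},
\[
\mathcal V_\eps=\beta^{-1}U_\eps\Lambda
\]
solves \eqref{S}, and $\mathcal V_\eps\to\Lambda$ in $C^\infty_{\rm loc}(M\setminus\{p\})$.

Finally, \eqref{size} gives $|\phi_\eps|\leq C|x|^\mu\leq C\eps^{-1}|x|^{\gamma+\mu}u_{\eps,z_\eps}$ near $p$. As $\beta=1+O(|x|^2)$, we obtain \eqref{asymp} with $(R,a)=z_\eps$ and $1+\eta=\min\{2,\gamma+\mu\}>1$. The normal coordinates of $g$ and $g_0$ differ by $O(|x|^3)$, so by \eqref{logder} the expansion holds in either system.
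\end{proof}

\begin{remark}
The $i$-th component of $\mathcal V_\eps$ is positive when $\Lambda_i>0$ and vanishes when $\Lambda_i=0$. In general one cannot ask for more. Let $M$ be connected with $\Delta_{g_0}+n$ invertible, and take $\Lambda=(1,0)$ and $A=\frac{n(n-2)}4\mathrm I_2+\operatorname{diag}(0,\varrho)$, where $\varrho\geq0$ vanishes near $p$ but not identically. Then hypothesis {\rm(1)} holds. A solution with positive components satisfies $\operatorname{div}(u_1^2\nabla(u_2/u_1))=\varrho u_1u_2\geq0$. By the strong maximum principle, $u_2/u_1$ cannot tend to $0$ at $p$.
\end{remark}

\end{document}
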